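\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm.main}}
\newtheorem*{example*}{Example}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}
\newcommand{\define}[1]{\emph{#1}}

\title{A short proof of the simulation theorem\\ for semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbieri and Sablik proved that every effectively closed action of a finitely generated group $H$ is a factor of the $H$-subaction of a subshift of finite type on any semidirect product $\ZZ^2\rtimes H$. Their proof rests on the soficity theorem of Mozes and on the simulation theorem of Aubrun--Sablik and Durand--Romashchenko--Shen. We give a short proof which uses no result on tilings or soficity. Points are stored by a Toeplitz coding that is invariant under $\Aut(\ZZ^2)$, so neighboring cosets are linked by a plain equality of symbols. The coded point is checked by Kari's arithmetic on averages, with one step of a Turing machine on each level of the coding.
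\end{abstract}

\section{Introduction}

A subshift of finite type (SFT) is specified by finitely many local rules, yet the restriction of its shift action to a subgroup can be very complicated. Simulation theorems say how complicated. Hochman~\cite{Hochman} showed that every effectively closed $\ZZ^d$-action is a factor of a subaction of a $\ZZ^{d+2}$-SFT. Aubrun and Sablik~\cite{AS} and Durand, Romashchenko and Shen~\cite{DRS} then showed that an effectively closed $\ZZ$-subshift becomes a sofic $\ZZ^2$-subshift when its configurations are repeated on every row. This article is about the following extension of Hochman's theorem, due to Barbieri and Sablik~\cite{BS}.

\begin{mainthm}
Let $H$ be a finitely generated group. Every effectively closed $H$-flow is a factor of the $H$-subaction of an SFT on $\ZZ^2\rtimes_\varphi H$, for any $\varphi\colon H\to\Aut(\ZZ^2)$.
\end{mainthm}

The plan in~\cite{BS}, which we keep, is to store in each coset of $\ZZ^2$ a point of the flow together with its images under the generators. There are two difficulties. Local rules must certify what is stored, and they must compare two cosets whose grids differ by an automorphism. For the first, \cite{BS} builds an effectively closed Toeplitz $\ZZ$-subshift and applies~\cite{AS,DRS}. For the second, it synchronizes horizontal and vertical copies of that subshift with eight substitution subshifts, which are sofic by Mozes's theorem~\cite{Mozes}. Barbieri~\cite{Barbieri} later streamlined the Toeplitz coding in the setting of direct products, still relying on~\cite{AS,DRS}. The proofs of that last theorem are themselves long. They draw space-time diagrams inside a hierarchy of computation zones, or use a self-simulating tile set; see~\cite{CGPV} for a recent general form of the second method.

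Two observations make all of this unnecessary. The first is to write the $k$-th symbol of a point on $2^k\ZZ^2\setminus 2^{k+1}\ZZ^2$. Every automorphism preserves these sets, so there is nothing to synchronize. The second is that the same levels $k=0,1,2,\dots$ can serve as the time steps of a computation. The whole tape at time $k$ is stored as the average of some bits on the columns of level $k$, and a row of level $k$ compares this average with the next one by means of a bounded carry. No computation zones are needed. The resulting proof is self-contained, apart from the definition and basic programming of Turing machines.

Several ingredients are borrowed. The hierarchy of rows and columns is a variant of those of Berger~\cite{Berger} and Robinson~\cite{Robinson}, in the $2$-adic form explained by Levin~\cite{Levin}; our colors are his brackets. Testing Toeplitz sequences with a finite automaton on each row goes back to Aanderaa and Lewis~\cite{AL}, and storing one bit per level to Hochman and Meyerovitch~\cite{HM}. The simulation of Turing machines by affine maps is classical~\cite{Moore}, and the verification of such maps with carries and balanced sequences is due to Kari~\cite{Kari96,Kari16}. In Kari's construction time runs from row to row and has no beginning, which is why he needs Hooper's theorem on immortal configurations~\cite{Hooper}. Here time begins at level $0$. What we believe to be new is this use of the levels as time, and the invariant coding as a way of linking cosets.

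In the last section we recover the applications of~\cite{BS} to projective subdynamics and strongly aperiodic SFTs, and the version of the theorem for $\ZZ^d\rtimes H$.

\section{Preliminaries}

A \define{$G$-flow} $(X,f)$ is a left action of a group $G$ on a compact space $X$ by homeomorphisms $f_g$. A \define{factor map} is a continuous equivariant surjection, and its domain is an \define{extension} of its image. Restricting the action to a subgroup $H$ gives the \define{$H$-subaction}.

Let $A$ be a finite set. The group $G$ acts on $A^G$ by $(\sigma_g y)(g')=y(g^{-1}g')$, and a \define{subshift} is a closed invariant subset. It is an \define{SFT} if, for some finite $F\subset G$, it consists of all $y$ such that the pattern $(y(gg'))_{g'\in F}$ lies in a given list for every $g\in G$. A subshift which is a factor of an SFT is \define{sofic}. In $\ZZ^2$, the cell $(i,j)$ lies in column $i$ and row $j$, and a \define{line} is a row or a column. An SFT may attach a symbol to each line, by writing it in every cell and copying it along the line.

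For $w\in A^*$, let $[w]\subset A^\NN$ be the set of sequences that begin with $w$. A subset of $A^\NN$ is \define{effectively closed} if its complement is the union of the sets $[w]$ over a recursively enumerable set of words. Let $H$ be generated by a finite set $S$, which we may assume to contain the identity $1$. As in~\cite{BS}, an $H$-flow $(X,f)$ with $X\subset\{0,1\}^\NN$ is \define{effectively closed} if $X$ is effectively closed, and so are the sets $f_s^{-1}([w])$, uniformly in $s\in S$ and $w\in\{0,1\}^*$.

We regard $\ZZ^2$ and $H$ as subgroups of $\ZZ^2\rtimes_\varphi H$, with $hnh^{-1}=\varphi_h(n)$. Each element has a unique expression $hn$ with $h\in H$ and $n\in\ZZ^2$.

\section{Simulation Theorem}

\begin{theorem}\label{thm.main}
Let $H$ be a finitely generated group, let $G=\ZZ^2\rtimes_\varphi H$, and let $(X,f)$ be an effectively closed $H$-flow. There are a $G$-SFT $Y$ and a continuous surjection $\Phi\colon Y\to X$ such that $\Phi\circ\sigma_{hn}=f_h\circ\Phi$ for all $h\in H$ and $n\in\ZZ^2$. In particular, the $H$-subaction of $Y$ is an extension of $(X,f)$.
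\end{theorem}

We first describe the coding. Next we give three rules which sort the lines of $\ZZ^2$ into levels, and two more which force the coded sequence to lie in a given effectively closed set. A last rule links the cosets of $\ZZ^2$ in $G$.

\subsection{A Toeplitz coding which is invariant under $\Aut(\ZZ^2)$}\label{sec.coding}

A \define{tower} in $\ZZ^d$ is a sequence $L_0\supset L_1\supset\cdots$ in which $L_k$ is a coset of $2^k\ZZ^d$. The points of $L_k\setminus L_{k+1}$ have \define{level} $k$, and a point of $\bigcap_k L_k$ has level $\infty$. We write $\nu(n)$ for the level of $n$ in the tower $(2^k\ZZ^d)_k$.

We say that $y\in A^{\ZZ^2}$ \define{displays} $x\in A^\NN$ if, for some tower, $y(n)=x_k$ whenever $n$ has finite level $k$. For example, $x$ is displayed by the configuration
\[
\widehat{x}(n)=x_{\nu(n)}\quad(n\neq0),\qquad \widehat{x}(0)=x_0 .
\]

\begin{lemma}\label{lem.coding}
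Let $y\in\{0,1\}^{\ZZ^2}$ display $x\in\{0,1\}^\NN$.
\begin{enumerate}
\item If $\psi\in\Aut(\ZZ^2)$, then $\widehat{x}\circ\psi=\widehat{x}$. If $\psi$ is an automorphism or a translation, then $y\circ\psi$ displays $x$.
\item The restriction of $y$ to $[0,2^k)^2$ determines $x_0,\dots,x_{k-1}$. Hence $x$ is unique and depends continuously on $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Automorphisms preserve each subgroup $2^k\ZZ^2$, which gives (1). The square in (2) consists of $3\cdot4^{k-1-l}$ points of level $l$ for each $l<k$, and one further point. If it contains $N$ ones, then $\lfloor N/3\rfloor=\sum_{l<k}4^{k-1-l}x_l$, and we read the $x_l$ in base $4$.
\end{proof}

\subsection{Enforcing the levels with local rules}

Give each line of $\ZZ^2$ a color, white ($\circ$) or black ($\bullet$), and possibly a mark. Give each cell an \define{entry} $\delta(i,j)\in\{-2,-1,0,1,2\}$, which is meant to compare the level of its column with that of its row. We call these data a \define{skeleton} if they obey the rules below and their transposes. To \define{transpose} a statement is to exchange rows with columns and $\delta$ with $-\delta$.
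\begin{enumerate}
\item[(R1)] Marked and unmarked rows alternate. A marked row has no negative entry.
\item[(R2)] The non-negative entries of a row, if any, follow from left to right the cyclic order $0_\circ\to1\to0_\bullet\to2\to0_\circ$. The subscript of a zero is the color of its column.
\item[(R3)] Between any two entries $-1$ of a row there is a non-negative entry.
\end{enumerate}
These rules are checked by finite automata running along the lines. For (R2) the automaton remembers which of the four symbols comes next, and for (R3) whether it has met a $-1$ since the last non-negative entry. We write these states in the cells, so that every rule concerns two adjacent cells and the skeletons form an SFT.

\begin{example*}
In the \define{standard skeleton}, $\delta(i,j)$ is $\nu(i)-\nu(j)$ truncated to $[-2,2]$, and $\delta(0,0)=2$. The lines of odd index are marked. A line is black if its index is $2^km$ with $m\equiv3\pmod4$, and white otherwise. Here are four of its rows.
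\[
\begin{array}{c|rrrrrrrr}
i & 1&2&3&4&5&6&7&8\\
\text{color} &\circ&\circ&\bullet&\circ&\circ&\bullet&\bullet&\circ\\ \hline
j=4 & -2&-1&-2&0&-2&-1&-2&1\\
j=3 & 0&1&0&2&0&1&0&2\\
j=2 & -1&0&-1&1&-1&0&-1&2\\
j=1 & 0&1&0&2&0&1&0&2
\end{array}
\]
\end{example*}

This is indeed a skeleton. If $\nu(j)=k<\infty$, the non-negative entries of row $j$ lie at $i=2^km$, and they are $0_\circ,1,0_\bullet,2$ for $m\equiv1,2,3,0\pmod 4$. Its entries $-1$ lie at the odd multiples of $2^{k-1}$ if $k\geq1$, and it has no negative entry if $k=0$. The columns $i\neq0$ are symmetric to these rows. The two axes contain only entries $\pm2$, and they obey the rules trivially.

\begin{lemma}\label{lem.skeleton}
The marks and colors of a skeleton determine a tower $(I_k)$ of columns and a tower $(J_k)$ of rows, in which the lines of level $0$ are the marked ones, with the following property and its transpose. In a row of finite level $k$, an entry is negative, $0$, $1$ or $2$ according to whether its column has level less than $k$, equal to $k$, equal to $k+1$, or greater than $k+1$.
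\end{lemma}

\begin{proof}
Let $I_0=J_0=\ZZ$, and let $I_1$ and $J_1$ be the sets of unmarked columns and rows. Write $I'_k=I_k\setminus I_{k+1}$ and $J'_k=J_k\setminus J_{k+1}$. Suppose that both towers are built up to index $k+1$, and that the following statements and their transposes hold.
\begin{enumerate}
\item[(a)] A row in $J_k$ has only negative entries outside $I_k$.
\item[(b)] A row in $J'_k$ has no negative entry in $I_k$.
\end{enumerate}
For $k=0$, (a) is empty and (b) is (R1).

By (b) and its transpose, $\delta=0$ on $I'_k\times J'_k$. The non-negative entries of a row $j\in J'_k$ lie exactly on $I_k$. By (R2), those on $I_{k+1}$ are alternately $1$ and $2$, and the entries $2$ occupy
\begin{equation}\label{eq.tower}
I_{k+2}:=\{i\in I_{k+1} : \text{column } i-2^k\text{ is black}\}.
\end{equation}
This set is thus a coset of $2^{k+2}\ZZ$, and it does not depend on $j$. We have proved the property for rows of level $k$. Transposing defines $J_{k+2}$ and proves it for columns of level $k$. In particular,
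\[
\delta=-1\text{ on }I'_k\times J'_{k+1},\qquad \delta=-2\text{ on }I'_k\times J_{k+2}.
\]
With (a), this gives (a) for $k+1$. To get (b) for $k+1$, let $j\in J'_{k+1}$ and $i\in I_{k+1}$. Then $\delta(i\pm2^k,j)=-1$. By (a), all entries between these two are negative, except possibly $\delta(i,j)$. So $\delta(i,j)\geq0$ by (R3). The transposes follow by symmetry.
\end{proof}

\subsection{Running a Turing machine along the levels}

An \define{affine automaton} is a finite directed graph with an initial vertex, in which each edge $e$ has a label $\lambda(e)\in A$ and an affine map $F_e\colon\RR^3\to\RR^3$ with rational coefficients. A \define{run} is an infinite path $e_0e_1\cdots$ from the initial vertex, together with points $r_0,r_1,\ldots\in[0,1]^3$ such that $r_{k+1}=F_{e_k}(r_k)$. The label of the run is $\lambda(e_0)\lambda(e_1)\cdots$.

\begin{lemma}\label{lem.automaton}
Every effectively closed set $P\subset A^\NN$ is the set of labels of the runs of some affine automaton.
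\end{lemma}

\begin{proof}
Consider a deterministic Turing machine with one two-sided tape, whose head moves at every step. It starts in state $q_0$ on a blank cell, with blanks to the left and $x\in A^\NN$ to the right. We choose it to halt exactly when $x\notin P$: it enumerates the words that define the complement of $P$ and compares each with the beginning of $x$. Identify its tape alphabet, which contains $A$, with $\{0,\dots,m-1\}$, the blank being $0$. For a half-tape $w$ and a symbol $a$, put
\[
\langle w\rangle=\sum_{l\geq0}\frac{2w_l}{(2m)^{l+1}}\in[0,1),\qquad
\push_a t=\frac{t+2a}{2m},\qquad \pop_a t=2mt-2a .
\]
Then $\push_a\langle w\rangle=\langle aw\rangle$, while $\pop_{a'}\langle aw\rangle=\langle w\rangle+2(a-a')$ lies in $[0,1]$ if and only if $a'=a$.

The vertices of the automaton are an initial vertex and the pairs $(q,a)$ of a state and a scanned symbol. For each $\ell\in A$, we draw the following edges with label $\ell$. One edge goes from the initial vertex to $(q_0,0)$ and has the map
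\[
(\alpha,\beta,\gamma)\mapsto(0,\ \gamma,\ \pop_\ell\gamma).
\]
If on $(q,a)$ the machine writes $b$ and enters state $q'$, then for each symbol $a'$ an edge goes from $(q,a)$ to $(q',a')$ and has the map
\[
(\alpha,\beta,\gamma)\mapsto
\begin{cases}
(\push_b\alpha,\ \pop_{a'}\beta,\ \pop_\ell\gamma)&\text{if the head moves right,}\\
(\pop_{a'}\alpha,\ \push_b\beta,\ \pop_\ell\gamma)&\text{if the head moves left.}
\end{cases}
\]
No edge leaves a pair on which the machine halts.

Take a run with label $x$, and let $\gamma_k$ be the third coordinate of $r_k$. The difference $\gamma_k-\langle x_kx_{k+1}\cdots\rangle$ is bounded and is multiplied by $2m$ at each step, so it is zero. After the first edge, therefore, $\alpha$ and $\beta$ code the left and right half-tapes of the initial configuration on input $x$. Each further edge performs one step of the machine, because a wrong choice of $a'$ leads out of $[0,1]^3$. Hence the machine never halts, and $x\in P$. Conversely, if $x\in P$, the computation on $x$ gives a run with label $x$ and $r_0=(0,0,\langle x\rangle)$.
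\end{proof}

\begin{proposition}\label{prop.plane}
For every effectively closed set $P\subset A^\NN$ there are an SFT $T\subset B^{\ZZ^2}$ and a map $\pi\colon B\to A$ such that:
\begin{enumerate}
\item for every $t\in T$, the configuration $\pi\circ t$ displays a point of $P$;
\item for every $x\in P$, there is $t\in T$ with $\pi\circ t=\widehat{x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the automaton of Lemma~\ref{lem.automaton}, and give $\RR^3$ the maximum norm. Let $M_e$ be the linear part of $F_e$, let $K$ bound the operator norms of the $M_e$, and let $D$ be a common denominator of the coefficients of the $F_e$. Let $C$ be the finite set of vectors of $\frac1D\ZZ^3$ with norm at most $K+4$.

A configuration of $T$ is a skeleton in which, in addition, each line carries an edge of the automaton, each column $i$ a vector $u(i)\in\{0,1\}^3$, and each cell a \define{carry} $c(i,j)\in C$. At a cell $(i,j)$ whose row carries $e$ and whose column carries $e'$, we impose two rules, without their transposes.
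\begin{enumerate}
\item[(R4)] If the row is marked, then $e$ starts at the initial vertex. If $\delta(i,j)=0$, then $e'=e$. If $\delta(i,j)=1$, then $e'$ starts where $e$ ends.
\item[(R5)] $c(i+1,j)-c(i,j)=
\begin{cases}
F_e(u(i))&\text{if }\delta(i,j)=0,\\
-2u(i)&\text{if }\delta(i,j)=1,\\
0&\text{otherwise.}
\end{cases}$
\end{enumerate}
The map $\pi$ returns $\lambda(e)$ if $\delta(i,j)\geq0$, and $\lambda(e')$ otherwise.

\medskip\noindent\emph{Proof of (1).}
By Lemma~\ref{lem.skeleton} and (R4), all lines of level $k$ carry the same edge $e_k$, and $e_0e_1\cdots$ is a path from the initial vertex. Let $x$ be its label. In the tower $(I_k\times J_k)_k$, the level of a cell is the lesser of the levels of its two lines. When this is finite, $\pi$ reads a line of that level. So $\pi\circ t$ displays $x$.

For $N>k$, let $r_k^N\in[0,1]^3$ be the average of $u$ over the $2^{N-k-1}$ columns of level $k$ in $[0,2^N)$. Summing (R5) along a row $j$ of level $k$ gives, for $N>k+1$,
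\[
c(2^N,j)-c(0,j)=2^{N-k-1}\bigl(F_{e_k}(r_k^N)-r_{k+1}^N\bigr).
\]
By compactness, there is a sequence of values of $N$ along which $r_k^N$ converges to some $r_k\in[0,1]^3$ for every $k$. The left side is bounded, so $r_{k+1}=F_{e_k}(r_k)$. Thus $x$ is the label of a run, and $x\in P$.

\medskip\noindent\emph{Proof of (2).}
Take a run $(e_k,r_k)_k$ with label $x$, and the standard skeleton. Put $e_k$ on the lines of level $k$ and $e_0$ on the two axes. Then (R4) holds and $\pi$ returns $\widehat{x}$. Set $u(0)=0$ and, taking integer parts in each coordinate,
\[
u\bigl(2^k(2l+1)\bigr)=\lfloor(l+1)r_k\rfloor-\lfloor l\,r_k\rfloor\in\{0,1\}^3\qquad(l\in\ZZ).
\]
The sum of $u$ over $p$ consecutive columns of level $k$ telescopes, and equals $p\,r_k+\varepsilon$ with $\|\varepsilon\|<1$.

Define $c$ by $c(0,j)=0$ and (R5). Its values lie in $\frac1D\ZZ^3$ and it vanishes on row $0$, so it remains to bound it on a row of finite level $k$. If an interval contains $p$ columns of level $k$ and $p'$ columns of level $k+1$, then $|p-2p'|\leq2$ by the cyclic order (R2). Since $F_{e_k}(r_k)=r_{k+1}$, the increments of $c$ over this interval add up to
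\[
p\,F_{e_k}(r_k)+M_{e_k}\varepsilon-2(p'r_{k+1}+\varepsilon')
=(p-2p')\,r_{k+1}+M_{e_k}\varepsilon-2\varepsilon',
\]
where $\|\varepsilon\|,\|\varepsilon'\|<1$. This vector has norm at most $K+4$, so $c$ takes its values in $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

Let $A=\{0,1\}^S$, and identify $A^\NN$ with the set of families $(x^s)_{s\in S}$ of binary sequences. Put
\[
P=\{(f_s(x))_{s\in S} : x\in X\}.
\]
A family lies outside $P$ exactly when $x^1\notin X$, or $x^1\notin f_s^{-1}([w])$ for some $s$ and some prefix $w$ of $x^s$. These events are witnessed by a recursively enumerable set of prefixes, so $P$ is effectively closed. Take $T\subset B^{\ZZ^2}$ and $\pi=(\pi_s)_{s\in S}$ from Proposition~\ref{prop.plane}.

For $y\in B^G$ and $g\in G$, define $y^g\in B^{\ZZ^2}$ by $y^g(n)=y(gn)$. Let $Y$ be the set of $y\in B^G$ such that $y^g\in T$ for every $g\in G$, and
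\begin{enumerate}
\item[(R6)] $\pi_s(y(g))=\pi_1(y(gs^{-1}))$ for all $g\in G$ and $s\in S$.
\end{enumerate}
This is a $G$-SFT. For $y\in Y$, let $\Phi(y)$ be the sequence displayed by $\pi_1\circ y^1$. By Proposition~\ref{prop.plane}(1) and Lemma~\ref{lem.coding}(2), $\Phi$ is a well-defined continuous map to $X$, and $\pi_s\circ y^1$ displays $f_s(\Phi(y))$.

\medskip\noindent\emph{Equivariance.}
Since $(\sigma_gy)^1=y^{g^{-1}}$, the sequence $\Phi(\sigma_gy)$ is the one displayed by $\pi_1\circ y^{g^{-1}}$. For $n\in\ZZ^2$, Lemma~\ref{lem.coding}(1) gives $\Phi(\sigma_ny)=\Phi(y)$. For $s\in S$ we have $ns^{-1}=s^{-1}\varphi_s(n)$, so (R6) says that
\[
\pi_s\circ y^1=\pi_1\circ y^{s^{-1}}\circ\varphi_s .
\]
The left side displays $f_s(\Phi(y))$, and the right side displays $\Phi(\sigma_sy)$ by Lemma~\ref{lem.coding}(1). These two sequences are therefore equal. As $S$ and $\ZZ^2$ generate $G$, we get $\Phi\circ\sigma_{hn}=f_h\circ\Phi$ for all $h$ and $n$.

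\medskip\noindent\emph{Surjectivity.}
Let $x\in X$. For each $h\in H$, Proposition~\ref{prop.plane}(2) gives $t_h\in T$ with $\pi_s\circ t_h=\widehat{f_{sh^{-1}}(x)}$ for all $s\in S$. Set $y(hn)=t_h(n)$. Each $y^g$ is a translate of some $t_h$, so it lies in $T$. Moreover $hns^{-1}=hs^{-1}\varphi_s(n)$, and hence
\[
\pi_1(y(hns^{-1}))=\widehat{f_{sh^{-1}}(x)}(\varphi_s(n))=\widehat{f_{sh^{-1}}(x)}(n)=\pi_s(y(hn)).
\]
This is (R6). Thus $y\in Y$ and $\Phi(y)=x$. \qed

\section{Consequences and remarks}

The statements of this section are also due to Barbieri and Sablik~\cite{BS}. We show how they follow from the construction above, whose notation we keep.

\subsection{Expansive flows}

The \define{$H$-projective subdynamics} of a $G$-subshift is the set of restrictions to $H$ of its configurations.

\begin{corollary}
An $H$-subshift $Z$ which is conjugate to an effectively closed flow is the $H$-projective subdynamics of a sofic $(\ZZ^2\rtimes H)$-subshift.
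\end{corollary}

\begin{proof}
Let $\theta\colon X\to Z$ be a conjugacy. Send $y\in Y$ to the configuration $hn\mapsto\theta(\Phi(y))(h)$. This map is continuous and $G$-equivariant, so its image is sofic. The restriction of the image to $H$ is $Z$.
\end{proof}

When $H$ is recursively presented, every effectively closed $H$-subshift satisfies this hypothesis~\cite[Section~4.1]{BS}.

\subsection{Strongly aperiodic SFTs}

A subshift is \define{strongly aperiodic} if the shift acts freely on it.

\begin{corollary}
If $H$ has a non-empty effectively closed flow which is free, then $\ZZ^2\rtimes H$ has a non-empty strongly aperiodic SFT.
\end{corollary}

\begin{proof}
Suppose that $\sigma_{hn}$ fixes $y\in Y$. Then $f_h$ fixes $\Phi(y)$, so $h=1$. Thus $n$ is a period of the skeleton of $y^1$, and by~\eqref{eq.tower} it preserves every $I_k\times J_k$. Hence $n\in\bigcap_k2^k\ZZ^2=\{0\}$.
\end{proof}

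Such a flow exists whenever $H$ has decidable word problem~\cite{ABT}. This covers the Heisenberg group, for which there is also a direct construction from Robinson tilings~\cite{SSU}.

\subsection{Higher rank, and the size of the extension}

\begin{theorem}
Theorem~\ref{thm.main} holds with $\ZZ^d$ in place of $\ZZ^2$, for every $d\geq2$.
\end{theorem}

\begin{proof}
Section~\ref{sec.coding} carries over with $2^d$ and $2^d-1$ in place of $4$ and $3$, and Section~\ref{sec.proof} does not use $d=2$. So it suffices to extend Proposition~\ref{prop.plane}.

Give each hyperplane $\{n_a=i\}$ of $\ZZ^d$ a color, an edge, and possibly a mark. For each pair $a<b$, add a layer which depends only on $(n_a,n_b)$. Require it to be a configuration of $T$ whose columns and rows have the colors, edges and marks of the corresponding hyperplanes. These conditions are local. Write $\delta_{ab}$ for the entries of this layer, and put $\delta_{ba}=-\delta_{ab}$. At a point $n$, let $\pi$ return the label of the hyperplane through $n$ in the first direction $a$ such that $\delta_{ab}\leq0$ for all $b\neq a$, or in direction $1$ if there is no such $a$.

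By~\eqref{eq.tower}, all layers that involve a given axis define the same tower on it. Hence all hyperplanes of level $k$ carry the same edge $e_k$, and the label of $e_0e_1\cdots$ lies in $P$. At a point of finite level in the product tower, $\pi$ reads a hyperplane of least level, by Lemma~\ref{lem.skeleton}. This proves (1). The configuration built for (2) gives the same color, edge and mark to row $i$ and column $i$, so it can be used in all layers at once, and then $\pi$ returns $\widehat{x}$.
\end{proof}

For $H=\ZZ^d$ and trivial $\varphi$, Hochman~\cite{Hochman} proves more than Theorem~\ref{thm.main}: his extension is almost trivial and isometric. That refinement is not part of the theorem of~\cite{BS}, and we do not claim it. Our rules constrain only the averages of the vectors $u(i)$, so they leave considerable freedom in the fibers of $\Phi$.

\end{document}
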